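\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\title{A $g$-theorem for inscribed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\maketitle

\begin{abstract}
The face numbers of simplicial polytopes with all vertices on a
sphere are determined. In every dimension they are those of
arbitrary simplicial polytopes. This settles the simplicial case of
a question of Gonska and Ziegler. The sphere may be replaced by the
boundary of any smooth or strictly convex body. As an application
we obtain the face numbers of Delaunay triangulations of a simplex.
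\end{abstract}

%----------------------------------------------------------------
\section{Introduction}

Three theorems govern the $f$-vector $(f_0,\ldots,f_{d-1})$, the
list of face numbers, of a simplicial $d$-polytope (see
\cite{Ziegler}):
\begin{itemize}
\item The upper bound theorem: for a given number of vertices,
cyclic polytopes have the most faces.
\item The lower bound theorem: stacked polytopes have the fewest.
\item The $g$-theorem of Billera and Lee \cite{BL} and Stanley
\cite{Stanley}, which lists all $f$-vectors that occur.
\end{itemize}

Let us recall the third one. For a simplicial complex $\Delta$
whose facets have $r$ vertices put
$$
h_\Delta(t)=\sum_{F\in\Delta}t^{|F|}(1-t)^{r-|F|},
$$
the empty face included. For a simplicial $d$-polytope $P$ let
$h_P$ be this polynomial for the boundary complex, and let $g_i(P)$,
$0\le i\le\lfloor d/2\rfloor$, be the coefficient of $t^i$ in
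$(1-t)h_P(t)$. The $g$-vector and the $f$-vector determine each
other. Write monomials as $x_{b_0}x_{b_1}\cdots$ with
$b_0\ge b_1\ge\ldots\ge1$, and order those of equal degree
lexicographically by $(b_0,b_1,\ldots)$. For a vector $g$ of
non-negative integers let $M(g)$ consist of the first $g_i$
monomials of each degree $i$. One calls $g$ an $M$-sequence if
$g_0=1$ and $M(g)$ is closed under taking divisors. The $g$-theorem
says that the $g$-vectors of simplicial $d$-polytopes are exactly
the $M$-sequences $(g_0,\ldots,g_{\lfloor d/2\rfloor})$.

A polytope is inscribed if its vertices lie on a sphere, and
inscribable if it is combinatorially equivalent to an inscribed
one. Since Steinitz it is known that not every polytope is
inscribable. Gonska and Ziegler \cite{GZ} asked how inscribability
restricts the $f$-vector; see also \cite{PZ}. They showed that there
is no restriction for $d=3$, and that the upper and the lower bound
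theorem both stay sharp. Gonska and Padrol \cite{GP} inscribed many
more polytopes attaining the upper bound. On the other hand,
Doolittle, Labb\'e, Lange, Sinn, Spreer and Ziegler \cite{DLLSSZ}
found a true restriction: no inscribed polytope has the $f$-vector
$(20,40,28,8)$ of certain simple $4$-polytopes.

To our knowledge an inscribed version of the third theorem has not
been available. We prove it here: in every dimension, each
$f$-vector of a simplicial polytope is the $f$-vector of an
inscribed simplicial polytope.

%----------------------------------------------------------------
\section{Splitting a Vertex}

A related picture appears in Bobenko's conformal energy \cite{Bobenko}. At
a vertex $v$ of a simplicial surface it is the sum of the
intersection angles of consecutive circumcircles through $v$, minus
$2\pi$. An inversion at $v$ turns the link into a polygon with these
external angles. The energy vanishes exactly when this polygon is
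planar and convex, and this is how inscribed convex stars are
recognized. Our construction also involves inverted links. A
convex inverted link has a single shadow boundary in each generic
direction, and $v$ can be split along this boundary without leaving
the sphere.

Let $d\ge3$ and let $K\subset\R^d$ be a convex body. A polytope is
inscribed in $K$ if its vertices lie on $\partial K$. Call
$v\in\partial K$ regular if $K$ has exactly one supporting
hyperplane at $v$ and this hyperplane meets $K$ only in $v$. Every
smooth and every strictly convex body has a regular point. Fix one,
and choose coordinates with $v=0$ and $K\subset\{x_d\ge0\}$.

For $a\in\R^{d-1}$ the ray from $v$ through $(a,1)$ enters the
interior of $K$, so it meets $\partial K$ in exactly one further
point $\hat a$. Every point of $\partial K$ other than $v$ arises
in this way. If $|a|\to\infty$, then the last coordinate of
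$\hat a$ tends to zero because $K$ is bounded. Hence
\begin{equation}\label{e.limit}
\hat a\to v\qquad\text{as }|a|\to\infty .
\end{equation}
For a ball of diameter $1$ the map $\hat a\mapsto(a,1)$ is the
inversion at $v$.

\begin{definition}
Let $Q$ be a $d$-polytope inscribed in $K$ with vertices
$v,\hat a_1,\ldots,\hat a_n$. Its inverted link at $v$ is
$$
\Pi(Q)=\conv(a_1,\ldots,a_n)\subset\R^{d-1}.
$$
\end{definition}

This is a vertex figure of $Q$, so its faces correspond to the
faces of $Q$ containing $v$. We write $\R^{d-1}=\R^{d-2}\times\R$,
regard the last direction as vertical, and speak of upper and lower
facets accordingly.

\begin{proposition}\label{p.split}
Let $Q$ be simplicial, suppose that $\Pi(Q)$ has no vertical facet,
and let $R$ be the projection of $\Pi(Q)$ to $\R^{d-2}$. Let
$a=(y,z)$, with $y$ arbitrary and $z$ sufficiently large. Then
$Q'=\conv(Q,\hat a)$ is a simplicial polytope inscribed in $K$, its
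vertices are $\hat a$ and those of $Q$, and
$$
h_{Q'}(t)=h_Q(t)+t\,h_R(t).
$$
\end{proposition}

We need a standard fact about shadows, which will serve again in
Section~\ref{s.shadows}. Let $C$ be a pointed full-dimensional
polyhedral cone and $w$ a vector lying on no facet hyperplane. Each
facet has a defining functional that is non-negative on $C$. Call
the facet positive or negative according to the sign of this
functional at $w$.

\begin{lemma}\label{l.shadow}
If both kinds of facets occur, the projection of $C$ along $w$ is a
pointed cone. The preimages in $C$ of its proper faces are the faces
that lie in facets of both kinds, and these are projected
isomorphically.
\end{lemma}

{\it Proof.} The proper faces of the projection are exposed by the
non-zero functionals that are non-negative on $C$ and vanish at $w$.
The functionals exposing a face $F$ of $C$ are the combinations,
with positive coefficients, of the functionals of all facets
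containing $F$. Such a combination can vanish at $w$ if and only if
both kinds occur among these facets. The case $F=\{0\}$ shows that
the projection is pointed. It is injective on $F$ because $w$ lies
on no facet hyperplane.

\medskip
{\it Proof of Proposition \ref{p.split}.} Let $B$ be the complex
generated by the upper facets of $\Pi(Q)$. By Lemma \ref{l.shadow},
applied to the cone over $\Pi(Q)$, the complex $\partial B$ is
isomorphic to the boundary complex of $R$. In particular $R$ is
simplicial.

For large $z$ the point $a$ is strictly beyond the upper facets of
$\Pi(Q)$ and strictly beneath the lower ones. The same then holds
for $\hat a$ and the corresponding facets of $Q$. By
(\ref{e.limit}), $\hat a$ is strictly beneath every facet of $Q$
that does not contain $v$. The beneath--beyond theorem
\cite[Section 5.2]{Gruenbaum} shows that $Q'$ is simplicial and
describes its faces:
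\begin{itemize}
\item for $F\in B\setminus\partial B$, the face $F\cup v$ is
replaced by $F\cup\hat a$;
\item for $F\in\partial B$, the faces $F\cup\hat a$ and
$F\cup v\cup\hat a$ are added.
\end{itemize}
All other faces, including all vertices, are kept. The replacements
do not affect $h$. The two faces added for $F\in\partial B$
contribute
$$
t^{|F|+1}(1-t)^{d-|F|-1}+t^{|F|+2}(1-t)^{d-|F|-2}
=t\cdot t^{|F|}(1-t)^{d-2-|F|}.
$$
Summing over $F$ gives the formula.

\medskip
Repeated splitting converts a nested sequence of $(d-2)$-polytopes
into one inscribed $d$-polytope. This is a version of the liftings
that Gonska and Padrol \cite{GP} used to inscribe neighborly
polytopes in convex bodies. What we need from it is the resulting
formula for the $g$-vector.

\begin{corollary}\label{c.chain}
Let $y_1,\ldots,y_{d-1+m}\in\R^{d-2}$, the first $d-1$ of them
affinely independent, and put
$$
R_j=\conv(y_1,\ldots,y_{d-1+j}),\qquad j=1,\ldots,m.
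$$
Suppose that each facet of $R_j$ contains exactly $d-2$ of the
points $y_1,\ldots,y_{d-1+j}$. Then there is a simplicial
$d$-polytope $Q$ inscribed in $K$ with
$$
g_{i+1}(Q)=\sum_{j=1}^m g_i(R_j),\qquad
0\le i\le\lfloor d/2\rfloor-1 .
$$
\end{corollary}

{\it Proof.} Choose $y_{d+m}$ arbitrarily. Put $a_k=(y_k,z_k)$ with
$z_1=\ldots=z_{d-1}=0$ and $z_d=1$. Then
$Q_0=\conv(v,\hat a_1,\ldots,\hat a_d)$ is a simplex.

Suppose that $Q_{j-1}=\conv(v,\hat a_1,\ldots,\hat a_{d-1+j})$ has
been constructed. Its inverted link projects onto $R_j$. It has no
vertical facet, since the $d-1$ vertices of such a facet would
project into one facet of $R_j$. Choose $z_{d+j}$ large and let
$Q_j=\conv(Q_{j-1},\hat a_{d+j})$. By Proposition \ref{p.split},
the polytope $Q=Q_m$ satisfies
$$
(1-t)h_Q(t)=1-t^{d+1}+t\sum_{j=1}^m(1-t)h_{R_j}(t).
$$
Comparing coefficients proves the claim.

%----------------------------------------------------------------
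\section{Computation of the Shadows}\label{s.shadows}

Fix an $M$-sequence $g=(g_0,\ldots,g_{\lfloor d/2\rfloor})$ with
$m=g_1\ge1$, and put
$$
M=M(g),\qquad e=d-2,\qquad q=\lfloor e/2\rfloor .
$$
The monomials of $M$ involve only $x_1,\ldots,x_m$ and have degree
at most $q+1$. Let $M_j$ be the set of those whose largest variable
is $x_j$. We look for a nested sequence of polytopes whose
$g$-vectors count the sets $M_j$.

\begin{proposition}\label{p.nested}
There are points $y_1,\ldots,y_{e+1+m}\in\R^e$ satisfying the
hypotheses of Corollary \ref{c.chain} such that, for $1\le j\le m$
and $0\le i\le q$,
$$
g_i(R_j)=\#\{\nu\in M_j:\deg\nu=i+1\}.
$$
\end{proposition}

The tools are those of Billera and Lee \cite{BL}: facets of cyclic
polytopes are labeled by monomials, and the parameters on the moment
curve grow rapidly. Their construction gives one polytope for one
$M$-sequence. Here a single projection has to produce all the $R_j$
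at once, and their $g$-vectors need not increase with $j$.

Encode a monomial $\nu=x_{b_0}\cdots x_{b_i}$, $0\le i\le q$, by the
sequence $(b_0,\ldots,b_q)$, padded with zeros. Assign to it the set
$$
X(\nu)=\{e+1+b_0\}\ \cup\ \bigcup_{l=1}^q\{e-2l+1+b_l,\ e-2l+2+b_l\},
$$
to which the element $1$ is added if $e$ is odd. We call the
two-element sets in this union the pairs of $X(\nu)$. The set
$X(\nu)$ has $e+1$ elements. If $\deg\nu=i+1$, the smallest positive
integer missing from it is
$$
s_i=e-2i+1 .
$$
Let $U_j$ be the simplicial complex with facets $X(\nu)$,
$\nu\in M_j$. It is not empty, since $x_j\in M_j$. The next lemma is
the usual shelling of such complexes \cite{BL,Kalai}.

\begin{lemma}\label{l.shelling}
The complex $U_j$ is shellable, and
$h_{U_j}(t)=\sum_{\nu\in M_j}t^{\deg\nu-1}$.
\end{lemma}

{\it Proof.} Compare the sequences $(b_1,\ldots,b_q)$ entry by
entry, keeping $b_0=j$. The set $M_j$ is closed downward in this
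partial order, because $M$ is closed under taking divisors and
under passing to earlier monomials of the same degree. List $M_j$
in a linear extension of the order, and put
$$
\rho(\nu)=\{e-2l+2+b_l:\ 1\le l\le q,\ b_l>0\}.
$$

Let $x=e-2l+2+b_l\in\rho(\nu)$. Lower $b_l$ by one, together with
all later entries equal to it. The resulting monomial $\nu'$ is
earlier in the list, and $X(\nu)\setminus x\subset X(\nu')$.

Conversely, suppose that $\rho(\nu)\subset X(\nu')$ with
$\nu'\in M_j$. The elements of $\rho(\nu)$ lie strictly between $1$
and $e+1+j$ and differ by at least two, so they belong to different
pairs of $X(\nu')$. The $l$-th largest of them is therefore at most
$e-2l+2+b'_l$. Thus $b_l\le b'_l$ for all $l$, and $\nu'$ is not
earlier than $\nu$.

The faces of $X(\nu)$ lying in no earlier facet are thus exactly
those containing $\rho(\nu)$. So the list is a shelling, and these
faces contribute $t^{|\rho(\nu)|}=t^{\deg\nu-1}$ to $h_{U_j}$.

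\medskip
Now choose the parameters
$$
t_1=1,\qquad t_{k+1}=t_k+2d\,t_k^{\,d}.
$$
For a set $X$ of indices let $p_X(t)=\prod_{x\in X}(t-t_x)$, and
write $p_\nu=p_{X(\nu)}$.

\begin{lemma}\label{l.compare}
Let $\nu'$ have degree $i+1$, and suppose that the entries
$(b_0,\ldots,b_i)$ of $\nu$ lexicographically precede those of
$\nu'$. Then
$$
|p_\nu(t_{s_i})|\le\frac1{2d}\,|p_{\nu'}(t_{s_i})| .
$$
\end{lemma}

{\it Proof.} The two sequences first differ at an index $l\le i$,
where $b'_l>b_l$. Hence the largest element $k$ of the symmetric
difference of $X(\nu)$ and $X(\nu')$ belongs to $X(\nu')$, and
$k>s_i$. Since $s_i\notin X(\nu')$, the common factors of the two
products are non-zero and may be cancelled. On the left there remain
at most $d$ factors, each of absolute value at most $t_{k-1}$. On
the right there remain non-zero integers, one of which has absolute
value $t_k-t_{s_i}\ge 2d\,t_{k-1}^{\,d}$.

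\medskip
{\it Proof of Proposition \ref{p.nested}.} Let $\cal P$ be the space
of polynomials of degree at most $e+1$, and let
$\varepsilon_k\in{\cal P}^*$ be evaluation at $t_k$. The cone $C_j$
spanned by $\varepsilon_1,\ldots,\varepsilon_{e+1+j}$ is the cone
over a cyclic $(e+1)$-polytope. Its facets are the
$(e+1)$-subsets $X\subset\{1,\ldots,e+1+j\}$ for which $p_X$ or
$-p_X$ is non-negative at $t_1,\ldots,t_{e+1+j}$.

The second case occurs when every missing index has an odd number of
elements of $X$ above it. This means that $X$ consists of the index
$e+1+j$, an initial segment, and pairs of consecutive indices. So
the facets of the second type are the sets $X(\nu)$, where $\nu$ runs
through all monomials of degree at most $q+1$ with $b_0=j$.

Let $1\le i\le q$. If $M$ contains all monomials of degree $i+1$ in
$x_1,\ldots,x_m$, put $c_i=0$. Otherwise let $\nu_i$ be the first
one that it misses, and put $c_i=2/|p_{\nu_i}(t_{s_i})|$. Define
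$w\in{\cal P}^*$ by
$$
w(p)=\big(\text{coefficient of }t^{e+1}\text{ in }p\big)
+\sum_{i=1}^q c_i\,p(t_{s_i}).
$$
This vector does not depend on $j$. We determine the sign at $w$ of
every facet of every $C_j$. Note that all $s_i$ are smaller than
$e+1$, so each facet polynomial is non-negative at the points
$t_{s_i}$.

For a facet of the first type, $w(p_X)\ge1$. For a facet of the
second type,
\begin{equation}\label{e.sign}
w(-p_\nu)=-1+\sum_{i=1}^q c_i\,|p_\nu(t_{s_i})| .
\end{equation}

Suppose that $\nu\notin M$. Its degree is $i+1$ for some $i\ge1$,
and $\nu$ equals $\nu_i$ or comes after it. By Lemma
\ref{l.compare} the $i$-th summand in (\ref{e.sign}) is at least
$2$, so (\ref{e.sign}) is positive.

Suppose that $\nu\in M$, and consider an $i$ with $c_i\neq0$. If
$\deg\nu\le i$, then $s_i\in X(\nu)$ and the $i$-th summand
vanishes. If $\deg\nu\ge i+1$, the divisor $x_{b_0}\cdots x_{b_i}$
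of $\nu$ lies in $M$ and hence precedes $\nu_i$. By Lemma
\ref{l.compare} the summand is then at most $1/d$. So
(\ref{e.sign}) is at most $-1+q/d<0$.

Thus $w$ lies on no facet hyperplane of $C_j$, and the negative
facets are exactly those of $U_j$. There are positive facets too,
for instance $\{1,\ldots,e+1\}$. Project along $w$. By Lemma
\ref{l.shadow} the image of $C_m$ is pointed, so the images of the
$\varepsilon_k$ can be rescaled by positive factors to points $y_k$
of an affine hyperplane $\R^e$. The points $y_1,\ldots,y_{e+1}$ are
affinely independent, since $w$ does not lie on the hyperplane of
the facet $\{1,\ldots,e+1\}$. By the same lemma, applied to $C_j$,
the boundary complex of $R_j$ is $\partial U_j$, and each facet of
$R_j$ contains exactly $e$ of the points $y_1,\ldots,y_{e+1+j}$.

Finally, $U_j$ is a shellable proper subcomplex of a sphere of the
same dimension, hence a ball. For a simplicial ball $U$ whose facets
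have $e+1$ vertices one has \cite{MW}
$$
(1-t)\,h_{\partial U}(t)=h_U(t)-t^{e+1}h_U(1/t).
$$
By Lemma \ref{l.shelling}, $h_{U_j}$ has degree at most $q$, so the
last term contains only powers $t^i$ with $i\ge e+1-q>q$. For
$i\le q$ the number $g_i(R_j)$ is therefore the coefficient of $t^i$
in $h_{U_j}$, which is the claim.

%----------------------------------------------------------------
\section{Face Numbers of Inscribed Polytopes}

\begin{theorem}\label{t.main}
Let $d\ge3$ and let $K\subset\R^d$ be a convex body with a regular
point, for example a ball. A vector
$g=(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is the $g$-vector of a
simplicial $d$-polytope inscribed in $K$ if and only if it is an
$M$-sequence. In particular, every $f$-vector of a simplicial
polytope is attained by a simplicial polytope inscribed in a sphere.
\end{theorem}

{\it Proof.} Necessity is Stanley's theorem \cite{Stanley}. Let $g$
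be an $M$-sequence. If $g_1=0$, take a simplex. Otherwise apply
Corollary \ref{c.chain} to the points of Proposition
\ref{p.nested}. The sets $M_j$ partition $M\setminus\{1\}$, so the
resulting polytope $Q$ has
$$
g_{i+1}(Q)=\sum_{j=1}^m\#\{\nu\in M_j:\deg\nu=i+1\}=g_{i+1},
\qquad 0\le i\le q .
$$

\medskip
Small perturbations do not change the type of a simplicial
polytope, and rational points are dense in the unit sphere. On the
unit sphere the vertices can therefore be chosen rational. In the
Klein model the theorem gives the face numbers of simplicial ideal
hyperbolic polytopes. By polarity it gives those of simple polytopes
circumscribed about a sphere.

The construction also determines the combinatorial type. Label the
vertex $\hat a_k$ by $k$.

\begin{proposition}\label{p.facets}
The facets of $Q$ not containing $v$ are $\{1,\ldots,d\}$ and the
sets $X(\nu)\cup\{d+j\}$ with $\nu\in M_j$, $1\le j\le m$.
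\end{proposition}

{\it Proof.} Put $k=d-1+j$. Every upper facet of $\Pi(Q_{j-1})$
contains $a_k$. For $j=1$ this follows from the choice of
$z_1,\ldots,z_d$, and for $j>1$ it holds because $a_k$ was placed
beyond all previous upper facets. So the upper facets project to a
triangulation of $R_j$ in which every simplex contains $y_k$. Such a
triangulation is the cone with apex $y_k$ over the facets of $R_j$
that miss $y_k$. Since $U_j$ is a cone with apex $k$ and has the
same boundary as $R_j$, this triangulation is $U_j$. By the proof of
Proposition \ref{p.split}, step $j$ creates exactly the stated facets
among those missing $v$, and such facets are never destroyed.

\medskip
Up to labeling, $Q$ is thus the polytope that Billera and Lee
associate with $g$. Gonska and Padrol \cite{GP} asked which
polytopes can be inscribed in every smooth strictly convex body. We
see that all Billera--Lee polytopes can.

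Theorem \ref{t.main} provides one inscribed polytope for each
$f$-vector, and in general it cannot provide all of them. The reason
is Steinitz's counting argument. It is formulated with circumcircle
angles in \cite{Bobenko} and was extended to higher dimensions by
Gr\"unbaum and Jucovi\v c \cite{GJ}. We record what it gives in the
present setting.

\begin{proposition}
Suppose that $g$ remains an $M$-sequence when $g_1$ is lowered by
$d^2+d+1$. Then $g$ is also the $g$-vector of a simplicial
$d$-polytope that is not inscribable.
\end{proposition}

{\it Proof.} For an edge $uu'$ of a polytope inscribed in a sphere,
let $\beta(u,u')$ be the normalized external angle of the inverted
link of $u$ at its corner $u'$. Then $\sum_{u'}\beta(u,u')=1$, which
for $d=3$ is the vanishing of the conformal energy. Consider the
caps cut off by the supporting hyperplanes through $u$ and $u'$.
The number $\beta(u,u')$ is the measure of the set of their unit
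normals at $u$. The reflection exchanging $u$ and $u'$ preserves
each of these caps, so $\beta(u,u')=\beta(u',u)$. Consequently a set
of pairwise non-adjacent vertices has at least as many neighbors as
elements.

Take a polytope with the lowered $g$-vector. Stack a vertex on one
facet, then one on each of the $d$ new facets, then one on each of
the $d^2$ newest facets. Each stacking raises $g_1$ by one and
leaves the other $g_i$ unchanged. The last $d^2$ vertices are
pairwise non-adjacent and have only $2d+1<d^2$ neighbors.

\medskip
For polytopes that are not simplicial the question of Gonska and
Ziegler remains open. The example of \cite{DLLSSZ} shows that the
answer there must be different.

%----------------------------------------------------------------
\section{Delaunay Triangulations}

Invert an inscribed simplicial $d$-polytope at one of its vertices.
The facets missing this vertex become the Delaunay triangulation of
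the images of the other vertices in $\R^{d-1}$, and it triangulates
the inverted link \cite{Brown,GZ}.

Consider Delaunay triangulations of generic point sets whose convex
hull is a simplex containing at least one further point. Lift the
points to the sphere and take their convex hull. This gives a
simplicial $d$-polytope whose boundary is the triangulation together
with one more facet. We can now show that these triangulations obey
no further numerical condition.

\begin{proposition}
Let $d\ge3$ and let $P$ be a simplicial $d$-polytope. There is a
Delaunay triangulation in $\R^{d-1}$ whose convex hull is a simplex
and whose face numbers are
$$
f_0(P),\ \ldots,\ f_{d-2}(P),\ f_{d-1}(P)-1 .
$$
\end{proposition}

{\it Proof.} Raise $g_1(P)$ by one. The result $g$ is again an
$M$-sequence, and for $m=g_1$ we have $M_m=\{x_m\}$. Let $Q$ be the
polytope of Theorem \ref{t.main} for $g$, inscribed in a sphere. By
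the proof of Proposition \ref{p.facets}, its last vertex $u$ lies
beyond a single facet of $Q_{m-1}$. So $u$ has exactly $d$
neighbors, and $Q$ arises from $Q_{m-1}$ by stacking. Hence
$Q_{m-1}$ has the $g$-vector, and thus the $f$-vector, of $P$. The
faces of $Q$ missing $u$ are the proper faces of $Q_{m-1}$ except
for one facet. Inversion at $u$ turns them into the required
Delaunay triangulation.

%----------------------------------------------------------------
\end{document}
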